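\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\title[The smallest number of generators is not computable]{The smallest number of generators of a non-associative algebra is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\mspec}{\operatorname{m-Spec}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}

\begin{document}

\begin{abstract}
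Let $R$ be an order in a number field and let $A$ be a unital, not necessarily associative $R$-algebra which is free of finite rank. The smallest number of generators of $A$ is known to be either the largest of the corresponding numbers for the finite algebras $A/\p A$, or one more than that. We prove that no algorithm decides which case occurs. This holds already for algebras of one fixed rank all of whose reductions are absolutely simple and generated by one element. The proof rests on a universality theorem: for arbitrary forms $f_1,\ldots,f_s$ there is an algebra whose generators are exactly the elements at which these forms generate the unit ideal. It also follows that the Euler product attached to any system of forms is the probability that a random element generates a suitable algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $R$ be a commutative ring with $1$. By an $R$-algebra we mean a free $R$-module $A$ of finite rank with a bilinear multiplication which has an identity element. We do not require the multiplication to be associative. A subset generates $A$ if it lies in no proper submodule which contains $1$ and is closed under multiplication. This paper is concerned with the following question: can the smallest number of generators of a $\Z$-algebra be computed from its multiplication table? We show that it cannot. Here are some special cases of our results (see Corollaries~\ref{noalgorithm} and \ref{zfc} and Example~\ref{cubic}).

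\begin{itemize}
\item There is an integer $m$ such that no algorithm decides, from the $m^3$ structure constants, whether a $\Z$-algebra of rank $m$ is generated by one element.

\item If ZFC is consistent, there is a $\Z$-algebra which needs two generators, but for which this cannot be proved in ZFC.

\item For every plane cubic $E$ over $\Z$ there is a $\Z$-algebra which a random element generates with probability
$\displaystyle \prod_p\left(1-\frac{1+(p-1)|E(\mathbb F_p)|}{p^4}\right)$.
\end{itemize}

\begin{definition}
Let $A$ be an $R$-algebra. We write $\Gen_k(A,R)$ for the set of generating $k$-tuples of $A$, and $r(A,R)$ for the least $k$ for which this set is non-empty. We put
\[ r_f(A,R)=\max\{r(A/\p A,R/\p):\p\in\mspec R\}, \]
where $\mspec R$ is the set of maximal ideals of $R$.
\end{definition}

Suppose that $R$ is an order in a number field. The starting point for us is the inequality
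\begin{equation}\label{lenstra}
r_f(A,R)\le r(A,R)\le r_f(A,R)+1.
\end{equation}
For associative algebras it is due to H.~W.~Lenstra when $R=\Z$, and to Kravchenko, Mazur and Petrenko \cite[Theorem 5.5]{kmp} in general. First and Reichstein \cite{fr} proved it for arbitrary algebras, as a case of a bound valid over Noetherian rings of any finite dimension. The number $r_f$ is computable (Proposition~\ref{computable}), so it remains to choose between two values. In \cite{kmp} the density of $\Gen_k(A,R)$ is expressed as an Euler product, and this settles the choice whenever the product is positive for $k=r_f$. It is also pointed out there that the method applies to every bilinear multiplication. When the density is zero, the choice is a Diophantine problem. The classical instance is to decide whether an order in a number field is generated by one element over $\Z$. Gy\H{o}ry \cite{gyory} gave an algorithm for this by means of Baker's method.

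In Theorem~\ref{undecidable} we prove that for general algebras the choice is undecidable, over every order $R$. More precisely, let $\mathcal E$ be any recursively enumerable set of natural numbers. We construct algebras $A_0,A_1,A_2,\ldots$ of one rank, with structure constants polynomial in the index, such that $r_f(A_t,R)=1$ for all $t$ and
\[ r(A_t,R)=\begin{cases}1&\text{if $t\in\mathcal E$,}\\ 2&\text{if $t\notin\mathcal E$.}\end{cases} \]
Like matrix rings, the algebras $A_t$ are absolutely simple modulo every maximal ideal. Thus the error of one in (\ref{lenstra}) cannot be removed by any effective method. By contrast, the isomorphism problem for $\Z$-algebras of finite rank is decidable, by the work of Grunewald and Segal \cite{gs}. The closest earlier negative result known to us is that of Remeslennikov \cite{rem}, who encoded Hilbert's tenth problem in the epimorphism problem for nilpotent groups and rings. Nilpotent rings are of no use for our question, since their generators are detected modulo the square of the ring.

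Our main tool is Theorem~\ref{universal}, which holds over any commutative ring $R$. Given forms $f_1,\ldots,f_s\in R[X_1,\ldots,X_n]$ of positive degrees, it provides an $R$-algebra $A$ and a coordinate projection $\pi:A\to R^n$ such that
\begin{equation}\label{introuniversal}
\Gen_1(A,R)=\{x\in A:\ f_1(\pi x)R+\dots+f_s(\pi x)R=R\},
\end{equation}
and the same is true after any extension of scalars. So, up to a factor which is an affine space, the complement of any cone is the scheme of generators of an algebra. This is a statement of the same kind as Reineke's theorem \cite{reineke} that every projective variety is a quiver Grassmannian.

Let us indicate how (\ref{introuniversal}) is proved. In Section~\ref{multilinear} we solve the analogous problem for an operation $\Phi$ with many arguments. It is natural to try to simulate $\Phi$ by a binary product, storing partial products in auxiliary summands. The difficulty is that a would-be generator has arbitrary components in those summands. These components imitate partial products, and in a naive construction they make almost every element a generator, whatever the values of the $f_i$ are. In Section~\ref{algebras} we let the auxiliary summands interact with the main one only through an anticommutative product. The unwanted components then cancel in the square of an element, and they contribute only scalars to all later products. In Section~\ref{smallest} we combine (\ref{introuniversal}) with the negative solution of Hilbert's tenth problem, and in Section~\ref{density} we apply it to algebras over finite fields and to densities.

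The algebras which we construct are neither associative nor commutative, and our results say nothing about the decision problem within the classes of associative, Lie or Jordan algebras. Also, for binary multiplications we prove undecidability only for the choice between one and two generators. For the choice between $k$ and $k+1$ generators with $k\ge2$ we need an operation with more arguments (Proposition~\ref{more}). The binary case is left open.

\section{Preliminary results}
\emph{Rings of scalars are commutative, associative and unital. Algebras are unital and free of finite rank, and subalgebras contain $1$.}

For an $R$-module $M$ and a ring homomorphism $R\to S$ we write $M_S=S\otimes_RM$. The subalgebra generated by $a_1,\ldots,a_k$ is spanned by the monomials in these elements, that is, by $1$ and by their products with all possible bracketings. The first two lemmas are the non-associative forms of \cite[Lemmas 2.6 and 2.17]{kmp}.

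\begin{lemma}\label{local}
Elements $a_1,\ldots,a_k$ generate an $R$-algebra $A$ if and only if their images generate $A/\m A$ for every $\m\in\mspec R$.
\end{lemma}

\begin{proof}
Let $B$ be the subalgebra generated by the $a_i$. Their images generate the subalgebra $(B+\m A)/\m A$ of $A/\m A$. By Nakayama's lemma, the finitely generated module $A/B$ is zero if and only if $A=B+\m A$ for all $\m$.
\end{proof}

\begin{lemma}\label{minors}
Let $A$ be an $R$-algebra with a given basis of $m$ elements and let $k\ge0$. From the structure constants one can compute a finite set $\mathcal P_k$ of polynomials over $R$ in $km$ variables with the following property. For every ring homomorphism $R\to S$, a $k$-tuple generates $A_S$ if and only if the values of the members of $\mathcal P_k$ at its coordinates generate the unit ideal of $S$.
\end{lemma}

\begin{proof}
Form the matrix whose rows are the coordinates of the monomials of degree at most $2^m$ in $k$ elements with indeterminate coordinates. Let $\mathcal P_k$ be the set of its $m\times m$ minors. By Lemma~\ref{local} it is enough to check the property when $S$ is a field. Let $B_0$ be the span of $1,a_1,\ldots,a_k$ and let $B_{j+1}=B_j+B_jB_j$. If $B_j=B_{j+1}$, then $B_j$ is the subalgebra generated by the $a_i$, and this happens for some $j\le m$. Hence that subalgebra is spanned by monomials of degree at most $2^m$. It equals $A_S$ exactly when one of the minors is non-zero.
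\end{proof}

When we speak of algorithms, an order $R$ is given by an integral basis with its multiplication table, and an $R$-algebra is given by its structure constants.

\begin{proposition}\label{computable}
Let $R$ be an order in a number field. There are algorithms which decide whether given elements generate a given $R$-algebra $A$, and which compute $r_f(A,R)$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{minors}. For the second it suffices to decide, for a given $k$, whether every $A/\p A$ has $k$ generators. If all members of $\mathcal P_k$ are zero, then no $A/\p A$ has. Otherwise take a non-zero member of $\mathcal P_k$, say of degree $\delta$, and one of its non-zero coefficients $c$. If $c\notin\p$ and $|R/\p|>\delta$, then this polynomial takes a non-zero value over $R/\p$, so $A/\p A$ has $k$ generators. The remaining maximal ideals form a finite set which can be listed, and for each of them all $k$-tuples can be tested.
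\end{proof}

Together with (\ref{lenstra}), this shows that $r(A,R)$ can be computed with an error of at most one.

\section{A multilinear map with prescribed diagonal}\label{multilinear}
In this section and the next one, $R$ is any commutative ring, $n,s\ge1$, and $f_1,\ldots,f_s\in R[X_1,\ldots,X_n]$ are forms of degrees $\delta_1,\ldots,\delta_s\ge1$.

Put $d=n+ns$, so that $d\ge2$. Let $V=R^d$, with basis $e_1,\ldots,e_d$ and coordinate functions $X_1,\ldots,X_d$, and let $\pi:V\to R^n$ be the projection onto the first $n$ coordinates. We identify linear forms on $V^{\otimes D}$ with homogeneous polynomials of degree $D$ in the \emph{non-commuting} variables $X_1,\ldots,X_d$. Thus the word $X_{a_1}\cdots X_{a_D}$ takes the value $X_{a_1}(v_1)\cdots X_{a_D}(v_D)$ at $v_1\otimes\dots\otimes v_D$.

Choose pairwise distinct integers $N(a,b,c)\ge2$, indexed by the triples with $1\le a<b\le d$ and $1\le c\le d$. Then choose an integer $D$ such that
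\begin{equation}\label{choiceD}
D\ge 2N(a,b,c)+2\quad\text{and}\quad D\ge\delta_i+4\qquad\text{for all $a,b,c,i$.}
\end{equation}
In particular $D\ge6$. For $1\le c\le d$ put
\[ G_c=\sum_{1\le a<b\le d}(X_aX_b-X_bX_a)^{N(a,b,c)}\,X_a^{\,D-2N(a,b,c)}. \]
Let $\tilde f_i$ be the non-commutative polynomial obtained from $f_i$ by writing the factors of each monomial in some order. Every index $c$ with $n<c\le d$ is uniquely of the form $in+a$ with $1\le i\le s$ and $1\le a\le n$. Put
\[ H_c=0\quad (1\le c\le n),\qquad H_{in+a}=X_a^{\,D-\delta_i}\tilde f_i\quad(1\le i\le s,\ 1\le a\le n). \]

\begin{definition}
The linear map $\Phi:V^{\otimes D}\to V$ is given by
\[ \Phi(y)=\sum_{c=1}^d(G_c+H_c)(y)\,e_c. \]
\end{definition}

The terms $H_c$ determine $\Phi$ on the diagonal. The terms $G_c$ vanish there, and their purpose is to make $\Phi$ surjective on every plane. In the following two lemmas $F$ is a field with a ring homomorphism $R\to F$, and we keep the symbols $\Phi$ and $\pi$ after extending scalars.

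\begin{lemma}\label{diagonal}
Let $v\in V_F$. If $f_i(\pi v)=0$ for all $i$, then $\Phi(v^{\otimes D})=0$. Otherwise $v$ and $\Phi(v^{\otimes D})$ are linearly independent.
\end{lemma}

\begin{proof}
The form $X_aX_b-X_bX_a$ vanishes at $v\otimes v$, so $G_c(v^{\otimes D})=0$ for all $c$. Hence
\[ \Phi(v^{\otimes D})=\sum_{i=1}^s\sum_{a=1}^nX_a(v)^{D-\delta_i}f_i(\pi v)\,e_{in+a}. \]
This gives the first assertion. Suppose that $f_i(\pi v)\ne0$ for some $i$. Then $\pi v\ne0$, because $\delta_i\ge1$, and so $\Phi(v^{\otimes D})\ne0$. The vector $\Phi(v^{\otimes D})$ lies in the kernel of $\pi$ and $v$ does not, so the two are independent.
\end{proof}

\begin{lemma}\label{plane}
Let $U$ be a two-dimensional subspace of $V_F$. Then the vectors
\[ \Phi(u_1\otimes\dots\otimes u_{D-2}\otimes u\otimes u),\qquad u_1,\ldots,u_{D-2},u\in U, \]
span $V_F$.
\end{lemma}

\begin{proof}
Let $\xi,\eta$ be a basis of the dual space of $U$. We identify multilinear forms on $U$ with homogeneous elements of the free associative algebra $T=F\langle\xi,\eta\rangle=\bigoplus_jT_j$. Put $\omega=\xi\eta-\eta\xi$, and let $\ell_a\in T_1$ be the restriction of $X_a$ to $U$. Then
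\[ \ell_a\ell_b-\ell_b\ell_a=p_{ab}\,\omega\qquad\text{with } p_{ab}\in F. \]
Since the $\ell_a$ span $T_1$, we have $p_{ab}\ne0$ for some $a<b$.

Suppose that a non-zero linear form $\sum_c\psi_cX_c$ vanishes on all the vectors in the statement, and let $\Theta\in T_D$ be the restriction of $\sum_c\psi_c(G_c+H_c)$ to $U$. Then $\Theta$ vanishes whenever its last two arguments are equal. In every characteristic, an alternating bilinear form on $U$ is a multiple of $\omega$. Therefore
\begin{equation}\label{theta}
\Theta\in T_{D-2}\,\omega.
\end{equation}

Let $\Lambda$ be the set of triples $(a,b,c)$ with $a<b$ and $\psi_cp_{ab}\ne0$. It is not empty. Let $(a_0,b_0,c_0)$ be the unique member of $\Lambda$ at which $N(a,b,c)$ is smallest, and call this value $N_0$. Define linear forms $\varepsilon$ on $T_4$ and $\varepsilon'$ on $T_2$ by
\begin{align*}
\varepsilon&=(\text{coefficient of }\xi\eta\xi\eta)-(\text{coefficient of }\xi\xi\eta\eta),\\
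\varepsilon'&=\text{coefficient of }\xi\eta.
\end{align*}
We have $\varepsilon(\omega^2)=\varepsilon'(\omega)=1$, while $\varepsilon(\ell^4)=0$ for every $\ell\in T_1$. Consider the linear map
\[ L=\varepsilon\otimes(\varepsilon')^{\otimes(N_0-2)}\otimes\mathrm{id}:\quad
T_D=T_4\otimes T_2^{\otimes(N_0-2)}\otimes T_{D-2N_0}\longrightarrow T_{D-2N_0}. \]
By (\ref{choiceD}), the restriction of every non-zero $H_c$ lies in $\ell_a^4T$ for some $a$, so it is killed by $L$. Writing $N$ for $N(a,b,c)$, we obtain
\[ L(\Theta)=\sum_{(a,b,c)\in\Lambda}\psi_c\,p_{ab}^{\,N}\,\omega^{N-N_0}\,\ell_a^{\,D-2N}. \]
On the other hand $D-2N_0\ge2$, so $L$ does not affect the last two tensor factors, and (\ref{theta}) gives $L(\Theta)\in T\omega$. Now pass to the commutative polynomial ring $F[\xi,\eta]$, in which $\omega$ becomes zero. Only one term of the sum survives, and we get
\[ \psi_{c_0}\,p_{a_0b_0}^{\,N_0}\,\ell_{a_0}^{\,D-2N_0}=0\quad\text{in }F[\xi,\eta]. \]
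Hence $\ell_{a_0}=0$, which contradicts $p_{a_0b_0}\ne0$.
\end{proof}

\section{Algebras with a prescribed set of generators}\label{algebras}
We now replace $\Phi$ by a binary multiplication.

\begin{theorem}\label{universal}
Let $R$ be a commutative ring and let $f_1,\ldots,f_s\in R[X_1,\ldots,X_n]$ be forms of positive degrees. There is an $R$-algebra $A$ with a basis such that, if $\pi:A\to R^n$ is the projection onto the first $n$ coordinates, the following statements hold.
\begin{enumerate}[\rm (i)]
\item For every ring homomorphism $R\to S$, an element $x\in A_S$ generates $A_S$ as an $S$-algebra if and only if $f_1(\pi x),\ldots,f_s(\pi x)$ generate the unit ideal of $S$.
\item The $R$-algebra $A$ is generated by two elements.
\item For every homomorphism from $R$ to a field $F$, the algebra $A_F$ is simple.
\end{enumerate}
\end{theorem}

We keep the notation of Section~\ref{multilinear}. Define a bilinear map $\sigma:V\times V\to V\otimes V$ by
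\[ \sigma(e_a,e_b)=\begin{cases}e_a\otimes e_b+e_b\otimes e_a&\text{if $a<b$,}\\ e_a\otimes e_a&\text{if $a=b$,}\\ 0&\text{if $a>b$.}\end{cases} \]
Then $\sigma(v,v)=v\otimes v$ for all $v$. The elements $\sigma(e_a,e_b)$ with $a\le b$ form a basis of a direct summand $W_2$ of $V\otimes V$. It is spanned by the tensors $v\otimes v$, as one sees by taking $v=e_a$ and $v=e_a+e_b$. Put
\[ W_j=V^{\otimes(j-2)}\otimes W_2\subseteq V^{\otimes j}\quad(2\le j\le D-1),\qquad W=\bigoplus_{j=2}^{D-1}W_j. \]
Fix a basis of the free module $W$, and let $\beta$ be the bilinear form on $W$ for which this basis is orthonormal. For $v\in V$ define a linear map $\lambda_v:W\to V\oplus W$ by
\[ \lambda_v(w)=\begin{cases}v\otimes w\in W_{j+1}&\text{if $w\in W_j$ and $j<D-1$,}\\ \Phi(v\otimes w)\in V&\text{if $w\in W_{D-1}$.}\end{cases} \]

\begin{definition}
Let $A=V\oplus W\oplus R\cdot1$ be the $R$-algebra with identity element $1$ in which
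\begin{equation}\label{product}
(v+w)(v'+w')=\sigma(v,v')+\lambda_v(w')-\lambda_{v'}(w)+\beta(w,w')\cdot1
\end{equation}
for $v,v'\in V$ and $w,w'\in W$. Its basis consists of $e_1,\ldots,e_d$, the basis of $W$, and $1$, in this order.
\end{definition}

The last term of (\ref{product}) serves only to make the algebra simple, just as in the Jordan algebra of a bilinear form. The construction commutes with extension of scalars. For $v\in V$ and $w,y\in W$, formula (\ref{product}) gives
\begin{align}
(v+w)^2&=v\otimes v+\beta(w,w)\cdot1,\label{square}\\
(v+w)\,y&=\lambda_v(y)+\beta(w,y)\cdot1,\label{left}\\
y\,(v+w)&=-\lambda_v(y)+\beta(y,w)\cdot1.\label{right}
\end{align}
The essential point is that $w$ occurs on the right only in the coefficient of $1$. In the next three lemmas $F$ is again a field with a ring homomorphism $R\to F$.

\begin{lemma}\label{large}
Let $B$ be a subalgebra of $A_F$ whose projection to $V_F$ has dimension at least $2$. Then $B=A_F$.
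\end{lemma}

\begin{proof}
Let $U$ be a two-dimensional subspace of the projection. Since $1\in B$, for every $u\in U$ there is $w\in W_F$ with $u+w\in B$. By (\ref{square}) and (\ref{left}), we have $u\otimes u\in B$ and $\lambda_u(B\cap W_F)\subseteq B$ for all $u\in U$. Hence $B$ contains
\[ \lambda_{u_1}\cdots\lambda_{u_{D-2}}(u\otimes u)=\Phi(u_1\otimes\dots\otimes u_{D-2}\otimes u\otimes u) \]
for all $u_1,\ldots,u_{D-2},u\in U$. By Lemma~\ref{plane}, $B$ contains $V_F$. It then contains $(W_2)_F$ by (\ref{square}), and every $(W_j)_F$ by (\ref{left}) and induction on $j$.
\end{proof}

\begin{lemma}\label{onegenerator}
An element $x\in A_F$ generates $A_F$ if and only if $f_i(\pi x)\ne0$ for some $i$.
\end{lemma}

\begin{proof}
Adding a multiple of $1$ to $x$ affects neither condition, so we may assume that $x=v+w$ with $v\in V_F$ and $w\in W_F$. Then $\pi x=\pi v$. Let $B$ be the subalgebra generated by $x$. By (\ref{square}) and (\ref{left}), it contains
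\[ v^{\otimes2},\ v^{\otimes3},\ \ldots,\ v^{\otimes(D-1)}\in W_F\qquad\text{and}\qquad\Phi(v^{\otimes D})\in V_F. \]
If some $f_i(\pi v)$ is non-zero, then $v$ and $\Phi(v^{\otimes D})$ are independent by Lemma~\ref{diagonal}. Both lie in the projection of $B$ to $V_F$, so $B=A_F$ by Lemma~\ref{large}.

Suppose now that all $f_i(\pi v)$ vanish, so that $\Phi(v^{\otimes D})=0$. Let $B'$ be the span of $1$, $x$ and the elements $v^{\otimes j}$ with $2\le j\le D-1$. By (\ref{square}) we have $x^2\in B'$. By (\ref{left}) and (\ref{right}), the product of $x$ and $v^{\otimes j}$, in either order, is congruent modulo $F\cdot1$ to $\pm v^{\otimes(j+1)}$ if $j<D-1$, and to $\pm\Phi(v^{\otimes D})=0$ if $j=D-1$. The product of two elements of $W_F$ lies in $F\cdot1$. Thus $B'$ is a subalgebra containing $x$. Its projection to $V_F$ is $Fv$, and $d\ge2$, so $B'\ne A_F$.
\end{proof}

\begin{lemma}\label{simple}
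The algebra $A_F$ is simple.
\end{lemma}

\begin{proof}
Let $J$ be a non-zero two-sided ideal. We first show that $1\in J$ provided that $J$ contains a non-zero element of the form $w+c\cdot1$ with $w\in W_F$ and $c\in F$. If $c=0$, put $y=w$. If $c\ne0$, choose a non-zero $y\in W_F$ with $\beta(w,y)=0$, and note that $(w+c\cdot1)y=cy$. In both cases $y$ is a non-zero element of $J\cap W_F$. Since $\beta$ is non-degenerate, $yy'=1$ for some $y'\in W_F$.

It remains to consider an element $z=v+w+c\cdot1$ of $J$ with $v\ne0$. The dimension of $(W_{D-1})_F$ is $d^{D-2}(d+1)/2>d+1$. So there is a non-zero $y\in(W_{D-1})_F$ with $\lambda_v(y)=0$ and $\beta(w,y)=0$, and then $zy=cy$. If $c\ne0$, the first paragraph applies to $zy$. If $c=0$, take any non-zero $y\in(W_2)_F$ instead. Then $zy=v\otimes y+\beta(w,y)\cdot1$ with $0\ne v\otimes y\in W_F$, and the first paragraph applies again.
\end{proof}

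\begin{proof}[{\bf Proof of Theorem~\ref{universal}}]
By Lemma~\ref{local}, an element $x$ generates $A_S$ if and only if its image generates $A_{S/\m}$ for every maximal ideal $\m$ of $S$. By Lemma~\ref{onegenerator} this means that no $\m$ contains all the $f_i(\pi x)$, which proves (i). The elements $e_1,e_2$ generate $A$ by Lemmas~\ref{large} and \ref{local}, which proves (ii). Statement (iii) is Lemma~\ref{simple}.
\end{proof}

\begin{remark}
The identity element plays no role in (i) and (ii). If the summand $R\cdot1$ and the form $\beta$ are omitted, the same proofs give these two statements for algebras without identity, where generation means generation by monomials of positive degree.
\end{remark}

\section{The smallest number of generators}\label{smallest}
Throughout this section $R$ is an order in a number field $K$ with ring of integers $O_K$, and $\mathbb N=\{0,1,2,\ldots\}$. Our main result is the following.

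\begin{theorem}\label{undecidable}
Let $\mathcal E\subseteq\mathbb N$ be recursively enumerable. There is an algebra $\mathcal A$ over the polynomial ring $R[\tau]$ such that, for every $t\in\mathbb N$, the $R$-algebra $A_t=\mathcal A/(\tau-t)\mathcal A$ has the following properties.
\begin{enumerate}[\rm (i)]
\item $r(A_t,R)=1$ if $t\in\mathcal E$, and $r(A_t,R)=2$ if $t\notin\mathcal E$.
\item For every ring homomorphism $R\to S$ such that $2$ or $3$ is invertible in $S$, the $S$-algebra $(A_t)_S$ is generated by one element. In particular, this holds over $K$ and over all localizations, completions and residue fields of $R$ at maximal ideals, and $r_f(A_t,R)=1$.
\item For every homomorphism from $R$ to a field $F$, the algebra $(A_t)_F$ is simple.
\end{enumerate}
\end{theorem}

We use three known results.
\begin{enumerate}[\rm (a)]
\item (Davis, Putnam, Robinson and Matiyasevich \cite{mat}.) For every recursively enumerable $\mathcal E\subseteq\mathbb N$ there is a polynomial $P\in\Z[\tau,Y_1,\ldots,Y_l]$ such that $t\in\mathbb N$ belongs to $\mathcal E$ if and only if $P(t,Y)$ has a zero in $\Z^l$.
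\item (Koymans and Pagano \cite{kp}; see also \cite{abhs}.) The set $\Z$ is Diophantine in $O_K$. That is, it is the projection to the first coordinate of the set of solutions in $O_K$ of a finite system of polynomial equations over $O_K$.
\item (Siegel; see \cite{lang}.) The equation $u+u'=2$ has only finitely many solutions in units $u,u'$ of $O_K$.
\end{enumerate}
For $R=\Z$ only (a) is needed, since (b) and (c) are then trivial. The next two lemmas are routine consequences.

\begin{lemma}\label{diophantine}
There is a polynomial $g\in R[\tau,Y_1,\ldots,Y_l]$, for some $l$, such that $t\in\mathbb N$ belongs to $\mathcal E$ if and only if $g(t,Y)$ has a zero in $R^l$.
\end{lemma}

\begin{proof}
By (a) and (b), there is a finite system of polynomial equations over $O_K$, with parameter $t$, which is solvable in $O_K$ exactly when $t\in\mathcal E$. If $\theta\in O_K$ is not a square, two equations $P=Q=0$ are equivalent over $K$ to $P^2-\theta Q^2=0$. So we may assume that the system is one equation $g_0(t,Y_1,\ldots,Y_l)=0$. Let $\Omega$ be a set of representatives for the finite group $O_K/R$ and let $h=|\Omega|$. Then $hO_K\subseteq R$, and
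\[ g(\tau,Y)=\prod_{\alpha\in\Omega^l}h\,g_0(\tau,Y+\alpha) \]
has the required properties.
\end{proof}

\begin{lemma}\label{units}
There is a positive integer $M$ such that, for $y\in R$, the element $1-M^2y^2$ is a unit of $R$ only if $y=0$.
\end{lemma}

\begin{proof}
If $z\in R$ and $1-z^2$ is a unit, then $1+z$ and $1-z$ are units with sum $2$. By (c) there are finitely many such $z$. Take $M$ larger than the absolute values of all their coordinates in an integral basis of $R$. Then $0$ is the only one of them in $MR$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{undecidable}}]
Take $g$ and $M$ as in Lemmas~\ref{diophantine} and \ref{units}. To remove all local obstructions we use a familiar device: introduce a new variable $Y_0$ and put
\[ g_1=(2Y_0-1)(3Y_0-1)\,g. \]
Neither $2$ nor $3$ is invertible in the domain $R$. Hence $g_1(t,Y)$ has a zero in $R^{l+1}$ if and only if $t\in\mathcal E$. Let $\delta\ge1$ be an upper bound for the total degree of $g_1$ in $Y_0,\ldots,Y_l$. With one more variable $Z$, put
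\[ f(\tau;Z,Y)=Z^{2\delta+1}\left(1-M^2g_1(\tau,Y_0/Z,\ldots,Y_l/Z)^2\right). \]
This is a form of degree $2\delta+1$ in $Z,Y_0,\ldots,Y_l$ with coefficients in $R[\tau]$, and it is divisible by $Z$. Let $\mathcal A$ be the $R[\tau]$-algebra which Theorem~\ref{universal} attaches to the single form $f$. Statement (iii) follows from Theorem~\ref{universal}(iii).

Let $R\to S$ be a ring homomorphism, and extend it to $R[\tau]$ by $\tau\mapsto t$. By Theorem~\ref{universal}(i), the algebra $(A_t)_S$ is generated by one element if and only if $f(t;z,y)$ is a unit for some $z\in S$ and $y\in S^{l+1}$. As $Z$ divides $f$, such a $z$ is a unit, and by homogeneity we may take $z=1$. Therefore
\begin{equation}\label{criterion}
r((A_t)_S,S)\le1\iff 1-M^2g_1(t,y)^2\in S^\times\ \text{ for some }y\in S^{l+1}.
\end{equation}

If $2$ or $3$ is invertible in $S$, the condition on the right holds with $y_0=1/2$ or $y_0=1/3$. In every local ring one of $2$ and $3$ is invertible. Since $\mathcal A$ has rank greater than $1$, the empty set generates neither $A_t$ nor any of its reductions. This proves (ii).

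Finally take $S=R$. By Lemma~\ref{units}, the condition in (\ref{criterion}) holds if and only if $g_1(t,Y)$ has a zero in $R^{l+1}$, that is, if and only if $t\in\mathcal E$. By Theorem~\ref{universal}(ii), two generators always suffice. This proves (i).
\end{proof}

\begin{corollary}\label{noalgorithm}
For every order $R$ there is an integer $m$ with the following property. Let $\mathcal C$ be the class of $R$-algebras of rank $m$ whose reductions modulo all maximal ideals are absolutely simple and generated by one element.
\begin{enumerate}[\rm (1)]
\item No algorithm decides whether a given algebra in $\mathcal C$ is generated by one element. In particular, $r(A,R)$ is not computable.
\item There is no computable function $b$ of the structure constants such that every $A\in\mathcal C$ with $r(A,R)=1$ has a generator whose integral coordinates are at most $b$ in absolute value.
\end{enumerate}
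\end{corollary}

\begin{proof}
Apply Theorem~\ref{undecidable} to a set $\mathcal E$ which is recursively enumerable but not recursive, and let $m$ be the rank of $\mathcal A$. The algebras $A_t$ belong to $\mathcal C$, and their structure constants are the values at $t$ of fixed polynomials. An algorithm as in (1) would therefore decide membership in $\mathcal E$. A bound as in (2) would give such an algorithm, by a finite search and Proposition~\ref{computable}.
\end{proof}

\begin{corollary}\label{zfc}
If {\rm ZFC} is consistent, there is a $\Z$-algebra $A$ with $r(A,\Z)=2$ such that the statement $r(A,\Z)=2$, with $A$ given by its multiplication table, is not provable in {\rm ZFC}.
\end{corollary}

\begin{proof}
Take $R=\Z$ and $\mathcal E$ as in the previous proof. Let $\mathcal E'$ be the set of those $t$ for which ZFC proves that $r(A_t,\Z)=2$. It is recursively enumerable. If $t\in\mathcal E$, then ZFC proves that $A_t$ has a single generator, because this is verified by a finite computation. So $\mathcal E'$ is disjoint from $\mathcal E$. Since $\mathcal E$ is not recursive, some $t$ lies in neither set, and we take $A=A_t$.
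\end{proof}

The inequality (\ref{lenstra}) is proved in \cite{fr} also for modules with multilinear operations of any arity. In that setting the choice between its two values is undecidable for every positive value of $r_f$.

\begin{proposition}\label{more}
Let $k\ge2$. Consider free $R$-modules of finite rank with one constant and one $2k$-linear operation. No algorithm decides whether such a structure is generated by $k$ elements, even if the smallest number of generators of each of its reductions modulo maximal ideals is known to be $k$.
\end{proposition}

\begin{proof}
Let $A$ be an $R$-algebra of rank greater than $1$ and put $A'=R^{k-1}\oplus A$. For $u=(u_1,\ldots,u_k)$ with $u_i=(p_i,a_i)\in A'$ define
\[ \rho(u)=\sum_{i=1}^k(-1)^{k-i}\det(p_1,\ldots,\widehat{p_i},\ldots,p_k)\,a_i\in A. \]
The map $\rho$ is multilinear and alternating. Give $A'$ the constant $1\in A$ and the operation $(u,u')\mapsto\rho(u)\rho(u')\in A$. We claim that $u$ generates $A'$ if and only if $\rho(u)$ generates $A$.

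The proof of Lemma~\ref{local} applies to $A'$, so it is enough to prove the claim over a field. If the $p_i$ do not span the first summand, then $u$ does not generate $A'$, and $\rho(u)=0$ does not generate $A$. Otherwise an invertible linear change of the $u_i$, which multiplies $\rho(u)$ by a non-zero scalar, makes $p_1,\ldots,p_{k-1}$ the standard basis and $p_k=0$. Then $\rho(u_1,\ldots,u_{k-1},b)=b$ for all $b\in A$, and in particular $\rho(u)=a_k$. Moreover, $\rho$ vanishes if two of its arguments lie in $A$. It follows that $u$ generates the direct sum of the span of $u_1,\ldots,u_{k-1}$ and the subalgebra of $A$ generated by $a_k$. This proves the claim.

Since $\rho$ is onto $A$, the structure $A'$ has $k$ generators if and only if $A$ has one. The same holds for their reductions. Fewer than $k$ elements never suffice, because $\rho(u)=0$ when $u_k=0$. It remains to apply this to the algebras of Corollary~\ref{noalgorithm}.
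\end{proof}

For a binary multiplication our method is confined to one generator. The cancellation in (\ref{square}) has no counterpart for the product of two different elements, in which the term $\lambda_v(w')-\lambda_{v'}(w)$ survives. The cancellation also fails if the sign in (\ref{product}) is changed in order to obtain a commutative algebra. This leaves the following two questions.

\begin{question}
Let $k\ge2$ be fixed. Is there an algorithm which decides whether a $\Z$-algebra is generated by $k$ elements?
\end{question}

\begin{question}
Is there an algorithm which decides whether a commutative, not necessarily associative $\Z$-algebra is generated by one element?
\end{question}

\section{Generators over finite fields and densities}\label{density}
Let $R$ be an order in a number field, and write $\N(\p)=|R/\p|$. An integral basis of $R$ identifies $R^m$ with a power of $\Z$. The density of a subset of $R^m$ is the limit, as $N\to\infty$, of the proportion of points with integral coordinates in $[-N,N]$ which belong to it. For an $R$-algebra $A$ with a given basis we write $\den_1(A)$ for the density of $\Gen_1(A,R)$. It may be read as the probability that a random element generates $A$.

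We use the following sieve theorem \cite[Theorem 3.3]{kmp}, which extends results of Ekedahl \cite{ekedahl} and Poonen \cite{poonen}. For any polynomials $g_1,\ldots,g_s\in R[X_1,\ldots,X_m]$, the set of points of $R^m$ at which their values generate the unit ideal has density
\[ \prod_{\p\in\mspec R}\left(1-\frac{z_\p}{\N(\p)^m}\right), \]
where $z_\p$ is the number of common zeros of the $g_i$ in $(R/\p)^m$. In \cite{kmp} this is applied to the minors of Lemma~\ref{minors}, which might seem to be very special polynomials. Our last result shows that every product which comes from a system of forms is already the density of the generators of an algebra.

\begin{theorem}\label{euler}
Let $f_1,\ldots,f_s\in R[X_1,\ldots,X_n]$ be forms of positive degrees, and let $t_\p$ be the number of their common zeros in $(R/\p)^n$. There is an $R$-algebra $A$, of some rank $m$, such that for every maximal ideal $\p$ the algebra $A/\p A$ is absolutely simple and
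\[ |\Gen_1(A/\p A,R/\p)|=\N(\p)^{m-n}\left(\N(\p)^n-t_\p\right). \]
Furthermore,
\[ \den_1(A)=\prod_{\p\in\mspec R}\left(1-\frac{t_\p}{\N(\p)^n}\right). \]
\end{theorem}

\begin{proof}
Let $A$ be the algebra of Theorem~\ref{universal}. The polynomials $f_i\circ\pi$ have $\N(\p)^{m-n}t_\p$ common zeros in $(R/\p)^m$. So the first formula is Theorem~\ref{universal}(i) with $S=R/\p$. The second follows from Theorem~\ref{universal}(i) with $S=R$ and the sieve theorem applied to the $f_i\circ\pi$.
\end{proof}

\begin{example}\label{cubic}
Let $R=\Z$ and let $E$ be the projective plane curve defined by a cubic form $C$ with integer coefficients. Take $n=4$, $f_1=X_1$ and $f_2=C(X_2,X_3,X_4)$. Then $t_p=1+(p-1)|E(\mathbb F_p)|$, and we obtain a $\Z$-algebra $A$ with
\[ \den_1(A)=\prod_p\left(1-\frac{1+(p-1)|E(\mathbb F_p)|}{p^4}\right). \]
This number is positive, because $t_p\le p^3$ for all $p$ and $t_p\le3p^2$ whenever $C$ is non-zero modulo $p$.
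\end{example}

\end{document}
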